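\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\IS}{\mathbb S}
\newcommand{\C}{\mathcal C}
\def\e{\varepsilon}
\def\a{\alpha}
\def\b{\beta}

\title[Nonradial solutions for critical systems]{Noncompact branches and infinitely many nonradial solutions for systems with critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study nonradial solutions of the system
\[
-\Delta u_i=F_i(\a,u_1,u_2)\ \text{ in }\R^N,\qquad u_i\ge0,\quad u_i\in D^{1,2}(\R^N),\quad i=1,2,
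\]
with symmetric nonlinearities of critical growth. Every finite reflection group of $\R^{N+1}$ with $n$ reflections gives a continuum which leaves the trivial solution at its $n$-th degeneracy value and never returns to it. This removes the parity conditions from the bifurcation theorems of Gladiali, Grossi and Troestler and, for large $n$, gives at least $c\,n^{\lfloor (N-1)/2\rfloor}$ inequivalent continua. For the Gross--Pitaevskii system in dimension $N\ge4$ we also construct, for every competitive coupling, infinitely many nonradial solutions made of one bubble and a ring of bubbles. In these dimensions such solutions were known only for weak coupling.
\end{abstract}
\maketitle

\section{Introduction}

This paper is concerned with nonradial solutions of
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1=F_1(\a,u_1,u_2)&\text{in }\R^N,\\
-\Delta u_2=F_2(\a,u_1,u_2)&\text{in }\R^N,\\
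u_1,u_2\ge0,\quad u_1,u_2\in D^{1,2}(\R^N).
\end{cases}
\end{equation}
Here $N\ge3$, $\a\in\R$, $F_2(\a,u_1,u_2)=F_1(\a,u_2,u_1)$, and $F_1$ is homogeneous of degree $2^*-1$, where $2^*=\frac{2N}{N-2}$. The system is invariant under the M\"obius group, which is generated by translations, rotations, dilations and the Kelvin transform.

The main example is the Gross--Pitaevskii system, given by
\begin{equation}\label{GP}
F_1=\a u_1^{2^*-1}+(1-\a)u_1^{\frac2{N-2}}u_2^{\frac N{N-2}}.
\end{equation}
It belongs to the family
\begin{equation}\label{Sch}
F_1=\a u_1^{2^*-1}+(1-\a)u_1^{p}u_2^{2^*-1-p},\qquad 0\le p<2^*-1,
\end{equation}
whose other members are in general not gradient systems. A further example, which for $\a=\frac12$ is the system of Druet and Hebey \cite{DH}, is
\begin{equation}\label{DH}
F_1=\bigl|\a u_1^2+(1-\a)u_2^2\bigr|^{\frac2{N-2}}u_1 .
\end{equation}
All these systems have the trivial solution $u_1=u_2=U$, where $U=U_{1,0}$ and
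\[
U_{\mu,x_0}(x)=\frac{[N(N-2)\mu^2]^{\frac{N-2}4}}{(\mu^2+|x-x_0|^2)^{\frac{N-2}2}}.
\]

We start from the work of Gladiali, Grossi and Troestler \cite{GGT}, which followed their study of the radial case \cite{GGT1}. They determined the values $\a_n$ at which the trivial solution has an additional degeneracy. From each $\a_n$ they obtained a radial continuum and at most $N+1$ nonradial ones. All but one of the nonradial continua require a certain binomial coefficient to be odd. The continua satisfy the Rabinowitz alternative, which allows them to return to the trivial solution, so existence is not guaranteed for a prescribed $\a$.

Most other results concern \eqref{GP}. If $0<\a<1$, positive solutions are radial \cite{GL}, and for $\a=1$ the equations decouple. If $\a>1$, multiplying $u_1,u_2$ by $\a^{(N-2)/4}$ leads to the competitive system
\begin{equation}\label{b}
\begin{cases}
-\Delta u_1=u_1^{2^*-1}-b\,u_1^{\frac2{N-2}}u_2^{\frac N{N-2}}&\text{in }\R^N,\\
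-\Delta u_2=u_2^{2^*-1}-b\,u_2^{\frac2{N-2}}u_1^{\frac N{N-2}}&\text{in }\R^N,
\end{cases}
\end{equation}
with $b=1-1/\a$. Variational methods give a symmetric nonnegative solution of \eqref{b}, and infinitely many solutions whose sign is not controlled \cite{CP,CS}. Another line of work, modelled on the nodal solutions of \cite{DMPP}, looks for $u_1$ close to $U$ and $u_2$ close to a ring of $k$ bubbles. The case $N=3$ is treated by Guo, Li and Wei \cite{GLW}. For $N=4$, Chen, Medina and Pistoia \cite{CMP} found such solutions when $k$ is fixed and $b$ is small in terms of $k$. Ceresa Dussel, Medina and Pistoia \cite{CDMP} have recently done the same for $N\ge5$, where the coupling is not Lipschitz. The last remark in the introduction of \cite{CMP} conjectures that, for $N=4$, one can instead fix any $b>0$ and take $k$ large. It names the inversion of the linearized operator in $D^{1,2}$ as the obstacle.

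We have three goals. The first is to improve the bifurcation theorems of \cite{GGT} in their full generality. We keep the idea, due to \cite{GGT}, of imposing even symmetries on $u_1+u_2$ and odd ones on $u_1-u_2$. We apply it on $\IS^N$ to an arbitrary reflection group, so that $u_1-u_2$ becomes a \emph{first} eigenfunction in a chamber. Then no parity condition appears and the nodal set is fixed along the whole continuum. Separating continua by nodal properties goes back to Rabinowitz \cite{R} and, with symmetries, to Healey and Kielh\"ofer \cite{HK}. Bartsch, Dancer and Wang \cite{BDW} applied this to the difference of two components. We use the formulation by ordered eigenvalues, as in Stefaniak \cite{S}.

The second goal is to show that, for \eqref{Sch} with $p\ge1$ and for \eqref{DH}, some continua extend to $\a=+\infty$. For this we use the symmetries of Ding \cite{D}. See \cite{BJP,S} for related results on scalar equations.

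The third goal is to prove the two-component case of the conjecture of \cite{CMP}, in all dimensions $N\ge4$. As in \cite{CDMP}, which follows ideas of Bahri and Rey, the correction to the approximate solution is found by minimizing a convex functional. The new ingredient is a spectral gap which is uniform in $k$. It comes from Hardy's inequality for the distance to the circle carrying the bubbles. The same inequality gives convexity without any smallness of $b$.

\section{Statement of the main results}

Our assumptions on \eqref{sys} are the following.
\begin{enumerate}
\item[(H1)] $F_1$ is continuous on $\R\times(0,\infty)^2$. The derivatives $\partial_\a F_1$, $\partial_uF_1$, $\partial_{\a u}F_1$ exist and are continuous near $\{u_1=u_2\}$.
\item[(H2)] $F_1(\a,\cdot)$ is homogeneous of degree $2^*-1$ and $F_1(\a,1,1)=1$.
\item[(H3)] $F_2(\a,u_1,u_2)=F_1(\a,u_2,u_1)$.
\item[(H4)] $\b(\a):=\partial_{u_1}F_1(\a,1,1)-\partial_{u_2}F_1(\a,1,1)$ satisfies $\b'>0$.
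\end{enumerate}
They are implied by the assumptions (F1)--(F6) of \cite{GGT}. Put
\[
\b_n=\frac{(2n+N)(2n+N-2)}{N(N-2)},
\]
and let $\a_n$ be the solution of $\b(\a_n)=\b_n$, which is assumed to exist whenever it is mentioned. The three examples satisfy (H1)--(H4) with an affine function $\b$. For them every $\a_n$ exists, and $\a_1=1$.

We identify a pair $(u_1,u_2)$ on $\R^N$ with a pair $v=(v_1,v_2)$ on $\IS^N$ through
\begin{equation}\label{stereo}
u_i(x)=U(x)\,v_i(y(x)),\qquad y(x)=\Bigl(\frac{2x}{1+|x|^2},\frac{1-|x|^2}{1+|x|^2}\Bigr).
\end{equation}
Two pairs are \emph{equivalent} if they differ by a M\"obius transformation and possibly an exchange of the components. A pair is \emph{essentially nonradial} if it is not equivalent to a radial pair.

\begin{definition}
Let $Y$ be a spherical harmonic of degree $n$ on $\IS^N$. A \emph{noncompact branch from $\a_n$ with profile $Y$} is a connected set $\C\subset\R\times C^1(\IS^N)^2$ of positive solutions $(\a,v)$ with these properties.
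\begin{enumerate}
\item[(B1)] $\C$ contains a continuous curve $(\a(\e),v(\e))$, $|\e|<\e_0$, with $\a(0)=\a_n$ and
\[
v_1(\e)=1+\e Y+o(\e),\qquad v_2(\e)=1-\e Y+o(\e)\qquad\text{in }C^1(\IS^N).
\]
\item[(B2)] $v_1\not\equiv v_2$ at all points of $\C$ other than $(\a_n,1,1)$. We call these points nontrivial.
\item[(B3)] $|\a|+\sup|\log v_1|+\sup|\log v_2|$ is unbounded on $\C$.
\end{enumerate}
\end{definition}

Let $W\subset O(N+1)$ be a finite group generated by reflections. Let $e_1^\perp,\dots,e_n^\perp$ be the mirrors of all the reflections in $W$, and set
\[
Y_W(y)=(e_1\cdot y)\cdots(e_n\cdot y).
\]

\begin{theorem}\label{thA}
Assume {\rm(H1)--(H4)}, and let $W$ contain exactly $n\ge1$ reflections. Then there is a noncompact branch $\C_W$ from $\a_n$ with profile $Y_W$. Every nontrivial point $(\a,v)$ of $\C_W$ has the following properties.
\begin{enumerate}
\item[(i)] If $g\in O(N+1)$ and $Y_W\circ g=\pm Y_W$, then $(v_1+v_2)\circ g=v_1+v_2$ and $(v_1-v_2)\circ g=\pm(v_1-v_2)$, with the same sign.
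\item[(ii)] The set $\{v_1=v_2\}$ is exactly $\{Y_W=0\}$.
\item[(iii)] If $n\ge2$, then $v$ is essentially nonradial.
\item[(iv)] If $W'$ is not conjugate to $W$ in $O(N+1)$, then $v$ is not equivalent to any solution on $\C_{W'}$.
\end{enumerate}
\end{theorem}

From now on $\ell=\lfloor\frac{N+1}2\rfloor$.

\begin{corollary}\label{corA}
Assume {\rm(H1)--(H4)}.
\begin{enumerate}
\item[(i)] For all $1\le m\le N$ and all $n\ge m$ there is a noncompact branch from $\a_n$ on which $u_1,u_2$ are $O(N-m)$-invariant, and $u_1+u_2$ is even and $u_1-u_2$ is odd in each of $x_{N-m+1},\dots,x_N$.
\item[(ii)] For $n\ge3\ell$ there are at least $\frac1{\ell!}\binom{n-2\ell-1}{\ell-1}$ noncompact branches from $\a_n$ whose nontrivial points are essentially nonradial. Nontrivial points on different branches are inequivalent.
\end{enumerate}
\end{corollary}

In \cite[Theorems 2.4 and 2.6]{GGT}, continua with the symmetries in (i) are obtained when $\binom{m+\lfloor (n-m)/2\rfloor}{m}$ is odd. The continuum of \cite[Theorem 2.9]{GGT} has the profile $Y_W=\operatorname{Im}(y_1+iy_2)^n$. Properties (B2) and (B3) decide the Rabinowitz alternative for our branches. The next result does this in the radial case too, and gives existence on a half-line of parameters.

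\begin{theorem}\label{thB}
{\rm(i)} Assume {\rm(H1)--(H4)}. For each $n\ge1$ there is a noncompact branch of radial solutions from $\a_n$. At its nontrivial points, $u_1-u_2$ vanishes on exactly $n$ spheres.

{\rm(ii)} Let $F_1$ be given by \eqref{Sch} with $p\ge1$, or by \eqref{DH}. For every $j\ge1$ and every $\a>\a_{2j}$, System \eqref{sys} has at least $j$ pairwise inequivalent, essentially nonradial, positive solutions.
\end{theorem}

For the Gross--Pitaevskii system we reach the whole competitive range.

\begin{theorem}\label{thC}
Let $N\ge4$ and let $b>0$ be arbitrary. For every sufficiently large integer $k$, System \eqref{b} has a nonnegative classical solution such that, as $k\to\infty$,
\[
u_{1,k}=U+o(1),\qquad u_{2,k}=\sum_{j=1}^kU_{\mu_k,x_{j,k}}+o(1)\qquad\text{in }D^{1,2}(\R^N).
\]
Here $x_{j,k}=(1-\mu_k^2)^{1/2}\bigl(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0,\dots,0\bigr)$ and $k^{N-1}\mu_k^{N-2}\to0$. These solutions are essentially nonradial and pairwise inequivalent. If $N=4$ they are positive.
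\end{theorem}

Taking $b=1-1/\a$ we get:

\begin{corollary}
Let $N\ge4$ and let $F_1$ be given by \eqref{GP}. For every $\a>1$, System \eqref{sys} has infinitely many pairwise inequivalent, essentially nonradial solutions with both components nonzero.
\end{corollary}

\begin{remark}
For $N\ge5$ the coupling in \eqref{b} is sublinear and the strong maximum principle does not apply. As in \cite{CDMP}, we then claim only nonnegativity. We do not compute the exact order of $\mu_k$. In Theorem \ref{thA} we do not decide which of the terms in (B3) is unbounded.
\end{remark}

Section \ref{s3} transfers the problem to the sphere. Section \ref{s4} contains the proofs of Theorems \ref{thA} and \ref{thB}, and Section \ref{s5} that of Theorem \ref{thC}.

\section{Preliminary results and the setting on the sphere}\label{s3}

Integrals are taken over $\IS^N$ with respect to the normalized measure $\sigma$, and $|\cdot|_s$ is the norm of $L^s(\sigma)$. Let
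\[
L=1-\tfrac4{N(N-2)}\Delta_{\IS^N},\qquad \langle f,g\rangle=\int\Bigl(\tfrac4{N(N-2)}\nabla f\cdot\nabla g+fg\Bigr),\qquad\|f\|^2=\langle f,f\rangle .
\]
We recall some standard facts. Up to a constant factor, \eqref{stereo} is an isometry between $H^1(\IS^N)$ and $D^{1,2}(\R^N)$. It turns \eqref{sys} into
\begin{equation}\label{sph}
Lv_i=F_i(\a,v_1,v_2)\quad\text{on }\IS^N,\qquad i=1,2.
\end{equation}
On spherical harmonics of degree $n$, $L$ is multiplication by $\b_n$. Note that $\b_1=2^*-1$. The Sobolev inequality reads $|f|_{2^*}\le\|f\|$. A conformal map $\gamma$ of $\IS^N$ acts by $f\mapsto|\gamma'|^{(N-2)/2}f\circ\gamma$ and preserves both of these norms. By \cite{CGS}, the positive solutions of $Lf=f^{2^*-1}$ are the images of the constant $1$ under this action, namely
\begin{equation}\label{bubble}
B_{\delta,\xi}(y)=\Bigl(\frac{\delta}{\delta^2+\frac14(1-\delta^2)|y-\xi|^2}\Bigr)^{\frac{N-2}2},\qquad0<\delta\le1,\ \xi\in\IS^N.
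\end{equation}
The only one which is even under $y\mapsto-y$ is the constant $1$.

We call a continuous pair $v\not\equiv0$ with $v_1,v_2\ge0$ \emph{balanced} if the measure $m_v=(v_1+v_2)^{2^*}\sigma$ satisfies $\int y\,dm_v=0$.

\begin{lemma}\label{bal}
{\rm(i)} If two balanced pairs are equivalent through $\gamma$, then $\gamma\in O(N+1)$.

{\rm(ii)} A balanced pair which is equivalent to a radial pair depends only on $e\cdot y$, for some $e\in\IS^N$.

{\rm(iii)} Let $G\subset O(N+1)$ be a group which leaves no line invariant. Then every nonconstant, continuous, nonnegative $G$-invariant pair is essentially nonradial.
\end{lemma}

\begin{proof}
Let $D_\lambda$ be the map of $\IS^N$ which corresponds to $x\mapsto\lambda x$. Away from the poles, $y_{N+1}\circ D_\lambda$ decreases strictly from $1$ to $-1$ as $\lambda$ runs over $(0,\infty)$.

(i) The map $\gamma$ carries one of the two measures to the other. We can write $\gamma=O_1D_\lambda O_2$ with $O_1,O_2$ orthogonal, and orthogonal maps preserve the condition $\int y\,dm=0$. The monotonicity then forces $\lambda=1$.

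(ii) By the intermediate value theorem, a radial pair has a balanced dilate. This dilate depends only on $y_{N+1}$, and (i) applies.

(iii) The pair is balanced, since $G$ fixes no nonzero vector. Suppose that it depends only on $e\cdot y$, and choose $g\in G$ with $ge\ne\pm e$. Then it also depends only on $ge\cdot y$. The points $(e\cdot y,ge\cdot y)$ fill a solid ellipse, so the pair is constant. The claim now follows from (ii).
\end{proof}

For a positive solution $(\a,v)$ of \eqref{sph}, the difference $z=v_1-v_2$ satisfies
\begin{equation}\label{diff}
Lz=a_{\a,v}\,z,\qquad a_{\a,v}=\frac{F_1(\a,v_1,v_2)-F_1(\a,v_2,v_1)}{v_1-v_2}.
\end{equation}
By (H1) and (H2), the quotient extends continuously to $v_1=v_2$ with the value $\b(\a)v_1^{2^*-2}$. Thus $a_{\a,v}\in C^0(\IS^N)$ depends continuously on $(\a,v)$. It is unchanged when $v_1$ and $v_2$ are exchanged.

\section{The role of the symmetry group}\label{s4}

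Let $G\subset O(N+1)$ be a closed subgroup containing $-\mathrm{Id}$, and let $\chi:G\to\{\pm1\}$ be a continuous morphism. Set
\[
H_\chi=\{f\in H^1(\IS^N): f\circ g=\chi(g)f\text{ for all }g\in G\}.
\]
For a continuous $G$-invariant function $a$, let $\lambda_1(a)\le\lambda_2(a)\le\cdots$ be the eigenvalues of $L-a$ in $H_\chi$, and put $\lambda_0=-\infty$. By the min-max formula, each $\lambda_j$ is continuous for the uniform norm.

\begin{proposition}\label{branch}
Assume {\rm(H1)--(H4)}. Suppose that, for some $j\ge1$, the eigenvalue $\lambda_j(a)$ is simple for every $a$, and that $\lambda_j(0)=\b_n$ with eigenfunction $Y$. Then there is a noncompact branch from $\a_n$ with profile $Y$. At its nontrivial points, $v_1+v_2$ is $G$-invariant and $v_1-v_2$ is a $j$-th eigenfunction of $L-a_{\a,v}$ in $H_\chi$.
\end{proposition}

\begin{proof}
Let $X$ be the space of $v\in C^1(\IS^N)^2$ such that $v_1+v_2$ is $G$-invariant and $v_1-v_2\in H_\chi$. Let $\mathcal O\subset\R\times X$ be the open set where $v_1,v_2>0$. By (H3),
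\[
T(\a,v)=\bigl(v_1-L^{-1}F_1(\a,v),\ v_2-L^{-1}F_2(\a,v)\bigr)
\]
maps $\mathcal O$ to $X$. Since $L^{-1}:C^0\to C^1$ is compact, $T$ is a compact perturbation of the identity on every set where the quantity in (B3) is bounded.

A pair $h\in X$ is in the kernel of $\partial_vT(\a,1,1)$ if and only if
\[
L(h_1+h_2)=\b_1(h_1+h_2),\qquad L(h_1-h_2)=\b(\a)(h_1-h_2).
\]
The first equation says that the even function $h_1+h_2$ is linear, so it vanishes. At $\a_n$ the kernel is therefore spanned by $(Y,-Y)$, and the range is $\{h:\int(h_1-h_2)Y=0\}$. The range does not contain
\[
\partial_{\a v}T(\a_n,1,1)(Y,-Y)=-\b'(\a_n)\b_n^{-1}(Y,-Y).
\]
The Crandall--Rabinowitz theorem \cite{CR} gives the curve in (B1).

Let $\Sigma$ be the closure in $\mathcal O$ of the set of zeros of $T$ with $v\ne(1,1)$. Let $\C$ be the component of $\Sigma$ containing $(\a_n,1,1)$. We claim that $0$ is an eigenvalue of $L-a_{\a,v}$ in $H_\chi$ at every point of $\Sigma$. If $v\ne(1,1)$, then $v_1\not\equiv v_2$, since otherwise $v_1$ would be an even positive solution of $Lf=f^{2^*-1}$ other than $1$. So the claim follows from \eqref{diff}. If $v=(1,1)$, then $\partial_vT$ has a kernel by the implicit function theorem, and the claim follows from $a_{\a,v}=\b(\a)$.

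By the claim and the simplicity of $\lambda_j$,
\[
\{(\a,v)\in\Sigma:\lambda_j(a_{\a,v})=0\}=\{(\a,v)\in\Sigma:\lambda_{j-1}(a_{\a,v})<0<\lambda_{j+1}(a_{\a,v})\}.
\]
This set is closed and open in $\Sigma$, so it contains $\C$. At $(\a,1,1)$ we have $\lambda_j=\b_n-\b(\a)$, which vanishes only for $\a=\a_n$. This proves (B2) and the last assertion.

A simple eigenvalue of $\partial_vT(\a,1,1)$ crosses $0$ at $\a_n$, so the Leray--Schauder index changes there. By Rabinowitz's theorem in an open set \cite{R} (see also \cite[Section II.3]{K}), either $\C$ contains another point $(\a,1,1)$, or it is not a compact subset of $\mathcal O$. The first case has been excluded, and (B3) follows.
\end{proof}

\subsection{Reflection groups}

\begin{proof}[Proof of Theorem \ref{thA}]
We use two classical facts \cite[Chapters 1 and 3]{H}. The group $W$ acts simply transitively on the chambers, that is, on the components of $\IS^N\setminus\{Y_W=0\}$. Moreover $Y_W$ is \emph{alternating}: $Y_W\circ g=(\det g)Y_W$ for $g\in W$. An alternating polynomial vanishes on every mirror, so it is divisible by $Y_W$. Since $\Delta Y_W$ is alternating and has lower degree, $Y_W$ is harmonic.

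Let $G=\{g\in O(N+1):Y_W\circ g=\pm Y_W\}$, and let $\chi(g)$ be the sign. Then $G$ contains $W$ and $-\mathrm{Id}$. It permutes the mirrors, so it normalizes $W$.

Fix a chamber $D$ and a continuous $G$-invariant $a$. Restriction identifies the alternating functions in $H^1(\IS^N)$ with $H^1_0(D)$. As $D$ is connected, the first eigenvalue of $L-a$ on alternating functions is simple. It has an eigenfunction $f$ with $fY_W>0$ off the mirrors. For $g\in G$, the function $\chi(g)f\circ g$ has the same properties and the same norm, so it equals $f$. Thus $f\in H_\chi$. All elements of $H_\chi$ are alternating, hence $\lambda_1(a)$ is simple with eigenfunction $f$.

For $a=0$, the eigenfunction $Y_W$ has one sign in $D$, so $\lambda_1(0)=\b_n$. Proposition \ref{branch} with $j=1$ now gives $\C_W$, together with (i) and (ii).

Since $v_1+v_2$ is even, $v$ is balanced. Suppose that $v$ depends only on $e\cdot y$. By (ii), the connected group of rotations fixing $e$ then preserves each mirror. So $e^\perp$ is the only mirror and $n=1$. With Lemma \ref{bal}(ii) this proves (iii).

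By Lemma \ref{bal}(i), an equivalence between $v$ and a solution on $\C_{W'}$ is given by an orthogonal map. By (ii) this map matches the two sets of mirrors, so it conjugates $W$ and $W'$. This proves (iv).
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
For (i), take the product of $m-1$ groups of order two and a dihedral group for which, up to a constant,
\[
Y_W=y_{N-m+1}\cdots y_{N-1}\,\operatorname{Im}(y_{N+1}+iy_N)^{n-m+1}.
\]
The symmetries follow from Theorem \ref{thA}(i).

For (ii), write $n=n_1+\dots+n_\ell$ with all $n_i\ge3$. Let $W$ be the product of the dihedral groups with $n_1,\dots,n_\ell$ reflections, acting on $\ell$ orthogonal planes. These are the irreducible factors of $W$, so the conjugacy class of $W$ determines the $n_i$ up to order. There are $\binom{n-2\ell-1}{\ell-1}$ ordered choices.
\end{proof}

\subsection{The radial case and the groups of Ding}

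\begin{proof}[Proof of Theorem \ref{thB}]
\textit{1. The branches.} For (i) take $G=O(N)\times\{\pm1\}$ and $\chi(g,\pm1)=(\pm1)^n$. For (ii) take $G=O(\ell)\times O(N+1-\ell)$ and $\chi=1$. In both cases an eigenfunction of $L-a$ in $H_\chi$ is a $C^1$ function of one angle $\theta$, and it solves
\[
(\omega f')'+\omega\tilde af=0
\]
with $\tilde a$ continuous. In the first case $\omega=\sin^{N-1}\theta$ on $[0,\pi]$. In the second, $\omega=\cos^{\ell-1}\theta\,\sin^{N-\ell}\theta$ on $[0,\frac\pi2]$.

Integrating from $0$ gives $|f'(\theta)|\le C\theta\max_{[0,\theta]}|f|$ for small $\theta$. So $f(0)=0$ implies $f\equiv0$, and the same holds at the other endpoint. Hence all eigenvalues are simple, and the zeros of eigenfunctions are interior and simple. The number of zeros of the $j$-th eigenfunction is therefore constant along the potentials $ta$, $0\le t\le1$.

For $a=0$ the eigenfunctions are Jacobi polynomials. In the first case, $\b_n$ has an eigenfunction with $n$ zeros, and Proposition \ref{branch} proves (i). In the second case, $\b_{2i}$ has an eigenfunction with $i$ zeros. For each $i\ge1$ we get a noncompact branch $\mathcal D_i$ from $\a_{2i}$. At its nontrivial points $v_1-v_2$ has exactly $i+1$ nodal domains. This number is preserved by equivalence, and the solutions are essentially nonradial by Lemma \ref{bal}(iii).

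Since $\mathcal D_i$ is connected, (ii) will follow once we show that $\a$ is unbounded above on $\mathcal D_i$. At $\a=1$ the system decouples, and its only even positive solution is $(1,1)$. By (B2), $\a>1$ on $\mathcal D_i$. Suppose that also $\a\le A$ on $\mathcal D_i$.

\textit{2. Upper bound.} Put $w=v_1+v_2$. For $1\le\a\le A$ we have
\begin{equation}\label{struct}
F_1+F_2\ge c\,w^{2^*-1},\qquad|F_1|\le Cw^{2^*-2}v_1,\qquad|F_2|\le Cw^{2^*-2}v_2 .
\end{equation}
The upper bounds are clear (for \eqref{Sch} they use $p\ge1$). For \eqref{Sch}, the lower bound follows from
\[
F_1+F_2=v_1^{2^*-1}+v_2^{2^*-1}+(\a-1)(v_1^p-v_2^p)(v_1^{2^*-1-p}-v_2^{2^*-1-p}).
\]
For \eqref{DH}, note that $F_1\ge v_1^{2^*-1}$ and $F_2\ge0$ when $v_1\ge v_2$.

Suppose that $M=\max w\to\infty$ along a sequence in $\mathcal D_i$. In normal coordinates at a maximum point, consider $M^{-1}w(M^{-2/(N-2)}x)$. By \eqref{struct} and elliptic estimates, a subsequence converges in $C^1_{\rm loc}(\R^N)$ to a function $\bar w$ with
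\[
0\le\bar w\le\bar w(0)=1,\qquad-\Delta\bar w\ge c\,\bar w^{2^*-1}\quad\text{weakly}.
\]
The maximum point has a component of length at least $1/\sqrt2$ in $\R^\ell$ or in $\R^{N+1-\ell}$. The infinitesimal rotations of that factor annihilate $w$. In the limit they give at least $\ell-1$ independent constant vector fields which annihilate $\bar w$. So $\bar w$ is a function of $N'=N+1-\ell\le\frac{N+2}2$ variables, and either $N'=2$ or $2^*-1\le\frac{N'}{N'-2}$. In this range the inequality $-\Delta\bar w\ge c\,\bar w^{2^*-1}$ has no nonzero nonnegative weak solution in $\R^{N'}$ \cite{MP}. Hence $w$ is uniformly bounded on $\mathcal D_i$.

\textit{3. Lower bound.} At a maximum point $w\le Lw\le Cw^{2^*-1}$, so $\max w\ge c$. By \eqref{struct} and Step 2, $v_1$ and $v_2$ solve linear equations with uniformly bounded potentials. By Harnack's inequality, each has a maximum comparable to its minimum. They agree at some point, so both are bounded below by a positive constant. This contradicts (B3).
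\end{proof}

\section{Other solutions: proof of Theorem \ref{thC}}\label{s5}

In this section $N\ge4$ and $b>0$ are fixed, and $q=\frac{2^*}2=\frac N{N-2}\in(1,2]$. The positive constants $c,C$ depend only on $N$ and $b$, while $c_k,C_k$ may also depend on $k$. Define
\[
I(f)=\frac12\|f\|^2-\frac1{2^*}\int f_+^{2^*},\qquad J(f,g)=I(f)+I(g)+\frac bq\int f_+^qg_+^q .
\]
The functional $I$ is $C^2$, and $J$ is $C^1$ and Lipschitz on bounded sets. Testing with the negative parts shows that critical points of $J$ are nonnegative. Through \eqref{stereo} they are weak solutions of \eqref{b}.

Write $y=(y',y'')\in\R^2\times\R^{N-1}$ and $\xi_j=(\cos\frac{2\pi j}k,\sin\frac{2\pi j}k,0)$, with $k\ge3$. Let $G_k$ be the product of the dihedral group of this polygon with $O(N-1)$. Let $H_k$ be the space of $G_k$-invariant functions in $H^1(\IS^N)$. The gradient of $J$ at a point of $H_k^2$ lies in $H_k^2$, so it suffices to find critical points of $J$ in $H_k^2$.

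\subsection{The approximate solution}

For $0<\delta\le1/k$ put
\[
B_j=B_{\delta,\xi_j},\qquad V=V_\delta=\sum_{j=1}^kB_j\in H_k,\qquad\tau=\tau(\delta)=\int V^{2^*}-k .
\]
We have $\|B_j\|=|B_j|_{2^*}=1$, and $B_j^{2/(N-2)}$ is comparable to $\delta/(\delta^2+|y-\xi_j|^2)$. Let
\[
d(y)=\min_j|y-\xi_j|,\qquad\Omega=\{y:|y-\xi_1|=d(y)\}.
\]
The $k$ rotated copies of $\Omega$ tile the sphere.

\begin{lemma}\label{sum}
For $0<\delta\le1/k$,
\begin{gather}
c\,k(k\delta)^{N-2}\le\sum_{i\ne j}\int B_i^{2^*-1}B_j=\|V\|^2-k\le\tau\le C_k\delta^{N-2},\label{tau}\\
c\,\delta^{\frac{N-2}2}|\log\delta|^{1/q}\le|V|_q\le Ck\delta|\log\delta|,\label{Vq}\\
\max_{t>0}I(tV)\le\frac kN\Bigl(1+\frac\tau k\Bigr)^{-\frac1{2^*-1}}.\label{ray}
\end{gather}
\end{lemma}

\begin{proof}
We have $\|V\|^2=\int V\sum_jB_j^{2^*-1}\le\int V^{2^*}$, which gives the two middle relations in \eqref{tau}. On $\{|y-\xi_i|\le\delta\}$ we have $B_i\ge c\,\delta^{-(N-2)/2}$ and $B_{i+1}\ge c(\delta k^2)^{(N-2)/2}$. So $\int B_i^{2^*-1}B_{i+1}\ge c(k\delta)^{N-2}$, which gives the first inequality. On $\Omega$, for $j\ne1$, we have $B_j\le B_1$ and $B_j\le C_k\delta^{(N-2)/2}$. Hence
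\[
V^{2^*}\le B_1^{2^*}+C_k\delta^{\frac{N-2}2}B_1^{2^*-1}\quad\text{on }\Omega.
\]
Since $\int B_1^{2^*-1}=\int B_1\le C\delta^{(N-2)/2}$, the last inequality in \eqref{tau} follows.

The integral $\int B_1^q$ is comparable to $\delta^{N/2}|\log\delta|$. Together with $|B_1|_q\le|V|_q\le k|B_1|_q$ and $N\ge4$, this gives \eqref{Vq}.

For \eqref{ray} we argue in the spirit of Bahri and Coron \cite{BC}. Let $\nu=1/(2^*-1)$. H\"older's inequality for sums gives $\sum_jB_j^{2^*-1}\le V^\nu(\sum_jB_j^{2^*})^{1-\nu}$. By H\"older's inequality for integrals,
\[
\|V\|^2\le\int V^{1+\nu}\Bigl(\sum_jB_j^{2^*}\Bigr)^{1-\nu}\le(k+\tau)^\nu k^{1-\nu}.
\]
Inserting this in $\max_tI(tV)=\frac1N\|V\|^N(k+\tau)^{-(N-2)/2}$ gives \eqref{ray}.
\end{proof}

Let $\e_k=k^{-1/(2N)}$. By \eqref{tau}, $\tau(\delta)\to0$ as $\delta\to0$, and $\tau(k^{-1-1/N})\ge c\,k^{2/N}$. So for large $k$ there is a smallest $\bar\delta_k\in(0,k^{-1-1/N})$ with $\tau(\bar\delta_k)=\e_k$.

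\emph{From now on $k$ is large and $0<\delta\le\bar\delta_k$. The symbol $o(\cdot)$ refers to $k\to\infty$ and is uniform in $\delta$.} By this choice and \eqref{Vq},
\begin{equation}\label{range}
k\delta=o(1),\qquad\tau\le\e_k,\qquad\int V^q=o(\e_k).
\end{equation}

We also need the derivatives in $\delta$. By \eqref{bubble}, $\delta|\partial_\delta B_j|+\delta^2|\partial^2_\delta B_j|\le CB_j$. Differentiating $LB_j=B_j^{2^*-1}$ gives $\delta|L\partial_\delta B_j|+\delta^2|L\partial^2_\delta B_j|\le CB_j^{2^*-1}$. By conformal invariance, $\langle\partial_\delta B_j,B_j\rangle=0$ and $\delta\|\partial_\delta B_j\|$ is a constant $c_0>0$. In $\delta^2\|\partial_\delta V\|^2$ and $\delta\langle\partial_\delta V,V\rangle$, the terms with $i\ne j$ add up to $O(\tau)$, by \eqref{tau}. Let $Z$ be the component of $\partial_\delta V$ orthogonal to $V$. Then
\begin{equation}\label{Z}
\delta^2\|Z\|^2=c_0^2k+o(1),\qquad\delta^2\|\partial_\delta^2V\|\le Ck .
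\end{equation}
In particular, $V$ and $\partial_\delta V$ are linearly independent.

\subsection{A spectral gap which is uniform in $k$}

Set
\[
E_\delta=\{\psi=(\phi,w)\in H_k^2:\ \langle\phi,1\rangle=\langle w,V\rangle=\langle w,\partial_\delta V\rangle=0\},
\]
with $\|\psi\|^2=\|\phi\|^2+\|w\|^2$.

\begin{lemma}\label{gap}
For every $f\in H^1(\IS^N)$,
\begin{equation}\label{wt}
\int V^{2^*-2}f^2\le C\|f\|^2 .
\end{equation}
For every $(\phi,w)\in E_\delta$,
\begin{equation}\label{gapeq}
\int\phi^2\le\b_2^{-1}\|\phi\|^2,\qquad\int V^{2^*-2}w^2\le(\b_2^{-1}+o(1))\|w\|^2 .
\end{equation}
\end{lemma}

\begin{proof}
The first inequality in \eqref{gapeq} holds because $\phi$ is orthogonal to the constants and, by symmetry, to the linear functions.

\textit{1. Pointwise bounds.} The circle $\{y''=0\}$ has codimension $N-1\ge3$. Apply Hardy's inequality in the variable $y''$, with a fixed cut-off in a tubular neighbourhood of this circle. Since $d\ge|y''|$, we get
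\begin{equation}\label{hardy}
\int\frac{f^2}{d^2}\le\int\frac{f^2}{|y''|^2}\le C\|f\|^2
\end{equation}
with $C$ independent of $k$.

On $\Omega$ we have $|y-\xi_j|\ge\max\{d,\frac12|\xi_j-\xi_1|\}$. Also $|\xi_{1\pm i}-\xi_1|\ge4i/k$ for $1\le i\le k/2$, with indices taken modulo $k$. Therefore, on $\Omega$,
\[
\sum_{j\ne1}B_j^{\frac2{N-2}}\le C\delta\sum_{i\ge1}\Bigl(d+\frac ik\Bigr)^{-2}\le\frac{Ck\delta}d,\qquad B_1^{\frac2{N-2}}\le\frac{C\delta}{\delta^2+d^2}\le\frac Cd .
\]
So $d^{(N-2)/2}B_1$ is bounded on $\Omega$. Since $\frac{N-2}2\ge1$, we also have $d^{(N-2)/2}(V-B_1)=o(1)$ uniformly on $\Omega$. Recalling that $2^*-2=\frac4{N-2}$, we obtain
\begin{equation}\label{point}
V^{2^*-2}\le B_1^{2^*-2}+\frac{o(1)}{d^2}\le\frac C{d^2},\qquad\sum_{j\ne1}B_j^{2^*-2}\le\frac{o(1)}{d^2}\qquad\text{on }\Omega .
\end{equation}
With \eqref{hardy}, this proves \eqref{wt}. Setting $|f|_*^2=\int B_1^{2^*-2}f^2$, it also gives
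\begin{equation}\label{one}
\int V^{2^*-2}w^2\le k|w|_*^2+o(1)\|w\|^2\qquad\text{for }w\in H_k .
\end{equation}

\textit{2. Localization.} Let $\zeta_j=1$ for $|y-\xi_j|\le\sqrt{\delta/k}$, let $\zeta_j=0$ for $|y-\xi_j|\ge1/k$, and let $\zeta_j$ be affine in $\log|y-\xi_j|$ in between. The supports are disjoint, the support of $\zeta_1$ lies in $\Omega$, and
\[
|\nabla\zeta_j|\le\frac2{|\log(k\delta)|\,d}=\frac{o(1)}d .
\]
By \eqref{hardy}, for $w\in H_k$,
\begin{equation}\label{loc1}
k\|\zeta_1w\|^2=\Bigl\|\sum_j\zeta_jw\Bigr\|^2\le(1+o(1))\|w\|^2 .
\end{equation}
At points of $\Omega$ where $\zeta_1\ne1$ we have $B_1^{2^*-2}\le C\delta^2d^{-4}\le Ck\delta\,d^{-2}$. With \eqref{point} and \eqref{hardy}, this yields
\begin{equation}\label{loc2}
k|(1-\zeta_1)w|_*^2=\int\sum_j(1-\zeta_j)^2B_j^{2^*-2}w^2=o(1)\|w\|^2 .
\end{equation}

\textit{3. The gap for one bubble.} By conformal invariance, the problem $Lf=\lambda B_1^{2^*-2}f$ has the eigenvalues $\b_0<\b_1<\b_2<\cdots$. Its first two eigenspaces are spanned by $B_1$, $\partial_\delta B_1$ and the derivatives of $B_{\delta,\xi}$ in $\xi$ at $\xi_1$. Let $Q$ be the projection onto the remaining eigenspaces. It is orthogonal both for $\|\cdot\|$ and for $|\cdot|_*$, and $|Qf|_*^2\le\b_2^{-1}\|f\|^2$.

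Let $(\phi,w)\in E_\delta$. By symmetry $k\langle w,B_1\rangle=\langle w,V\rangle=0$, and in the same way $\langle w,\partial_\delta B_1\rangle=0$. The derivatives in $\xi$ are odd under $y\mapsto2(y\cdot\xi_1)\xi_1-y$, which belongs to $G_k$. So they are orthogonal to $w$ as well. Hence $w=Qw$ and
\[
|w|_*\le|Q(\zeta_1w)|_*+|(1-\zeta_1)w|_*\le\b_2^{-1/2}\|\zeta_1w\|+|(1-\zeta_1)w|_* .
\]
Combining this with \eqref{one}, \eqref{loc1} and \eqref{loc2} proves the lemma.
\end{proof}

\begin{lemma}\label{convex}
There is $\kappa>0$ such that the following holds for every sufficiently small $r>0$ and all large $k$. If $(s,t)\in K:=[1-r,1+r]^2$, then both
\[
I(s(1+\phi))+I(t(V+w))-\kappa\|\psi\|^2\quad\text{and}\quad J\bigl(s(1+\phi),t(V+w)\bigr)-\kappa\|\psi\|^2
\]
are convex functions of $\psi=(\phi,w)$ on $\{\psi\in E_\delta:\|\psi\|\le r\}$.
\end{lemma}

\begin{proof}
Write $f=s(1+\phi)$ and $g=t(V+w)$, and let $(h_1,h_2)\in E_\delta$. Given $\eta>0$, for small $r$ we have $g_+^{2^*-2}\le(1+\eta)V^{2^*-2}+C_\eta|w|^{2^*-2}$. Since $\b_1/\b_2=\frac N{N+4}$, Lemma \ref{gap} and the Sobolev inequality give
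\begin{align*}
I''(g)[h_2,h_2]&=\|h_2\|^2-\b_1\int g_+^{2^*-2}h_2^2\\
&\ge\Bigl(1-\frac{(1+\eta)N}{N+4}-C_\eta r^{2^*-2}-o(1)\Bigr)\|h_2\|^2\ge\frac2{N+4}\|h_2\|^2,
\end{align*}
if first $\eta$ and then $r$ are small. The same bound holds for $I''(f)[h_1,h_1]$. This proves the claim for the first function.

Now consider the coupling along a segment with direction $(h_1,h_2)$. At each point of the sphere, $f_+^q$ and $g_+^q$ are nonnegative convex $C^1$ functions of the parameter of the segment. So the distributional second derivative of $\int f_+^qg_+^q$ along the segment is at least
\[
-2q^2st\int(f_+g_+)^{q-1}|h_1h_2| .
\]
We have
\[
(f_+g_+)^{q-1}\le C\Bigl(V^{q-1}+\bigl((1+|\phi|)|w|\bigr)^{q-1}+|\phi|^{q-1}V^{q-1}\Bigr).
\]
Since $(q-1)\frac N2=q$, the first two terms have $L^{N/2}$ norms $|V|_q^{q-1}=o(1)$ and $O(r^{q-1})$. For the third term we use $2(q-1)=2^*-2$ and \eqref{wt}:
\begin{align*}
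\int|\phi|^{q-1}V^{q-1}|h_1h_2|&\le\Bigl(\int|\phi|^{2^*-2}h_1^2\Bigr)^{\frac12}\Bigl(\int V^{2^*-2}h_2^2\Bigr)^{\frac12}\\
&\le Cr^{q-1}\|h_1\|\|h_2\| .
\end{align*}
So the coupling lowers the second derivative by at most $(Cr^{q-1}+o(1))\|h_1\|\|h_2\|$. For small $r$ and large $k$ this is absorbed by the bound on $I''$.
\end{proof}

\subsection{The reduced energy}

Let $\vartheta(s)=s^2/2-s^{2^*}/2^*$. Fix $r$ as in Lemma \ref{convex}, so small that $\vartheta''<0$ on $[1-r,1+r]$. Define
\[
\Psi(f,g)=\max_{(s,t)\in K}J(sf,tg),\qquad \mathcal E(\delta)=\min_{\psi\in E_\delta,\ \|\psi\|\le r}\Psi\bigl((1,V_\delta)+\psi\bigr).
\]
The functional $\Psi$ is Lipschitz on bounded sets. The function $\Psi((1,V)+\psi)-\kappa\|\psi\|^2$ is convex on the ball, being a maximum of convex functions. So the minimum is attained at a unique point $\psi_\delta=(\phi_\delta,w_\delta)$, and
\begin{equation}\label{strong}
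\Psi\bigl((1,V_\delta)+\psi\bigr)\ge\mathcal E(\delta)+\kappa\|\psi-\psi_\delta\|^2\qquad\text{for }\psi\in E_\delta,\ \|\psi\|\le r .
\end{equation}
Put $f_\delta=1+\phi_\delta$ and $g_\delta=V_\delta+w_\delta$.

\begin{lemma}\label{energy}
We have $\|\psi_\delta\|=o(1)$ and
\begin{equation}\label{E}
c_k|V|_q^2-C\tau\le\mathcal E(\delta)-\frac{k+1}N\le C\int V^q-c\,\tau .
\end{equation}
The function $(s,t)\mapsto J(sf_\delta,tg_\delta)$ has a negative definite Hessian on $K$. Its maximum point $(s_\delta,t_\delta)$ satisfies $(s_\delta-1)^2+k(t_\delta-1)^2=o(1)$.
\end{lemma}

\begin{proof}
Taking $\psi=0$ gives $\mathcal E(\delta)\le\frac1N+\max_tI(tV)+C\int V^q$. The upper bound in \eqref{E} follows from \eqref{ray}.

Let $R=V^{2^*-1}-\sum_jB_j^{2^*-1}$. Then $0\le R\le V^{2^*-1}$, and $\int RV=k+\tau-\|V\|^2\le\tau$. By the Cauchy--Schwarz inequality and \eqref{wt},
\begin{equation}\label{err}
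|I'(V)w|=\Bigl|\int Rw\Bigr|\le\Bigl(\int RV\Bigr)^{\frac12}\Bigl(\int V^{2^*-2}w^2\Bigr)^{\frac12}\le C\sqrt\tau\,\|w\| .
\end{equation}
Moreover $I(1)=\frac1N$, $I'(1)=0$ and $I(V)\ge\frac kN-\tau$. Let $\Lambda=\int(f_\delta)_+^q(g_\delta)_+^q$. Using the first function in Lemma \ref{convex} with $s=t=1$, and then \eqref{err}, we find
\begin{equation}\label{low}
\mathcal E(\delta)\ge J(f_\delta,g_\delta)\ge\frac{k+1}N-C\tau+c\bigl(\|\psi_\delta\|^2+\Lambda\bigr).
\end{equation}
Comparison with the upper bound and \eqref{range} gives $\|\psi_\delta\|^2+\Lambda=o(1)$.

Next, $V\le(g_\delta)_++|w_\delta|$ and $1\le(f_\delta)_++|\phi_\delta|$. Hence
\[
|V|_q\le\Lambda^{1/q}+|\phi_\delta|_{2^*}|g_\delta|_{2^*}+|w_\delta|_q\le\Lambda^{1/q}+C_k\|\psi_\delta\| .
\]
As $\Lambda\le1$ and $q\le2$, we get $|V|_q^2\le C_k(\Lambda+\|\psi_\delta\|^2)$. With \eqref{low}, this proves the lower bound in \eqref{E}.

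Since $\langle V,w_\delta\rangle=0$, we have $\|g_\delta\|^2=k+o(1)$, and $\int V^{2^*-1}w_\delta=\int Rw_\delta=o(1)$. The inequality
\[
\bigl|(V+w)_+^{2^*}-V^{2^*}-2^*V^{2^*-1}w\bigr|\le C\bigl(V^{2^*-2}w^2+|w|^{2^*}\bigr)
\]
and \eqref{wt} then give $\int(g_\delta)_+^{2^*}=k+o(1)$. Consequently
\[
J(sf_\delta,tg_\delta)=\vartheta(s)+k\,\vartheta(t)+o(1)\qquad\text{in }C^2(K).
\]
The last two assertions follow, because $\vartheta'(1)=0$ and $\vartheta''<0$ on $[1-r,1+r]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thC}]
Fix a large $k$.

\textit{1. The function $\mathcal E$ has an interior maximum.} Let $P_\delta$ be the orthogonal projection of $H_k^2$ onto $E_\delta$. It is $C^1$ in $\delta$ for the operator norm, since $V$ and $\partial_\delta V$ are independent and smooth in $\delta$. For $\psi\in H_k^2$ with $\|\psi\|\le r$, set
\[
\Theta(\delta,\psi)=\Psi\bigl((1,V_\delta)+P_\delta\psi\bigr).
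\]
Then $\mathcal E(\delta)=\min_\psi\Theta(\delta,\psi)=\Theta(\delta,\psi_\delta)$. The function $\Theta$ is locally Lipschitz in $\delta$, uniformly in $\psi$, so $\mathcal E$ is continuous on $(0,\bar\delta_k]$.

By \eqref{tau} and \eqref{Vq}, $\tau/|V|_q^2\to0$ as $\delta\to0$. So \eqref{E} shows that $\mathcal E(\delta)>\frac{k+1}N$ for small $\delta$, and that $\mathcal E(\delta)\to\frac{k+1}N$ as $\delta\to0$. At $\bar\delta_k$ we have $\tau=\e_k$, so \eqref{E} and \eqref{range} give $\mathcal E(\bar\delta_k)<\frac{k+1}N$. Thus $\mathcal E$ attains its maximum at some $\delta_*\in(0,\bar\delta_k)$. We mark the objects associated with $\delta_*$ by a star.

\textit{2. The gradient of $\Psi$ at $(f_*,g_*)$.} The function $J(sf,tg)$ is a linear combination of $s^2,t^2,s^{2^*},t^{2^*},s^qt^q$, with coefficients which are $C^1$ in $(f,g)$. By Lemma \ref{energy} and the implicit function theorem, its maximum point in $K$ is unique, interior and $C^1$ in $(f,g)$ near $(f_*,g_*)$. So $\Psi$ is $C^1$ there, and
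\begin{equation}\label{dPsi}
\Psi'(f_*,g_*)[h_1,h_2]=J'(s_*f_*,t_*g_*)[s_*h_1,t_*h_2].
\end{equation}
This functional vanishes on $(f_*,0)$ and $(0,g_*)$, because $(s_*,t_*)$ is an interior maximum point. It vanishes on $E_{\delta_*}$, because $\psi_*$ is an interior minimum point. Hence it also vanishes on $(1,0)$ and $(0,V)$. It follows that $\nabla\Psi(f_*,g_*)=(0,\lambda Z)$ for some $\lambda\in\R$.

\textit{3. The multiplier vanishes.} As $\delta\to\delta_*$ we have $\Theta(\delta_*,\psi_\delta)\to\mathcal E(\delta_*)$. By \eqref{strong}, $P_{\delta_*}\psi_\delta\to\psi_*$. Since $\psi_\delta=P_\delta\psi_\delta$, also $\psi_\delta\to\psi_*$. Now
\[
0\ge\mathcal E(\delta)-\mathcal E(\delta_*)\ge\Theta(\delta,\psi_\delta)-\Theta(\delta_*,\psi_\delta),
\]
and $\Theta$ is $C^1$ near $(\delta_*,\psi_*)$. Divide by $\delta-\delta_*$ and let $\delta\to\delta_*$ from each side. This gives $\partial_\delta\Theta(\delta_*,\psi_*)=0$, that is,
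\[
\lambda\,\langle Z,\partial_\delta V+\dot w\rangle=0 .
\]
Here $\dot w$ is the derivative at $\delta_*$ of the second component of $P_\delta\psi_*$. Differentiating the orthogonality conditions which define $E_\delta$ gives $\langle\dot w,V\rangle=0$ and $\langle\dot w,\partial_\delta V\rangle=-\langle w_*,\partial^2_\delta V\rangle$. By \eqref{Z},
\[
\delta_*^2\langle Z,\partial_\delta V+\dot w\rangle=\delta_*^2\|Z\|^2-\delta_*^2\langle w_*,\partial_\delta^2V\rangle\ge k\bigl(c_0^2-o(1)\bigr)>0 .
\]
So $\lambda=0$. By \eqref{dPsi}, $(v_1,v_2)=(s_*f_*,t_*g_*)$ is a critical point of $J$.

\textit{4. Properties of the solution.} By Lemma \ref{energy} and $\|V\|^2=k+o(1)$,
\[
\|v_1-1\|+\|v_2-V_{\delta_*}\|=o(1).
\]
Under \eqref{stereo}, $B_{\delta_*,\xi_j}$ corresponds to $U_{\mu_k,x_{j,k}}$ with $\mu_k=2\delta_*/(1+\delta_*^2)$. By \eqref{tau} and \eqref{range}, $k^{N-1}\mu_k^{N-2}\le C\e_k\to0$. This is the stated expansion.

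Since $v_i\ge0$ and $Lv_i\le v_i^{2^*-1}$, the standard iteration for the critical exponent \cite{T} shows that $v_i$ is bounded. Elliptic regularity then gives $v_i\in C^2$. If $N=4$, then $(L+bv_2^2)v_1=v_1^3\ge0$, so $v_1>0$ by the strong maximum principle. The same applies to $v_2$.

We have $\|v_2\|\to\infty$ and $|v_2|_q\to0$, so $v_2$ is not constant. The group $G_k$ leaves no line invariant, so the solution is essentially nonradial by Lemma \ref{bal}(iii). Finally, at a critical point
\[
\|v_1\|^2+\|v_2\|^2=NJ(v_1,v_2)=N\mathcal E(\delta_*)=k+1+o(1).
\]
Equivalence preserves this quantity. Hence different large values of $k$ give inequivalent solutions.
\end{proof}

\end{document}
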